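\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Fluctuations in the exponential jump model]{A short proof of the fluctuation theorem for the inhomogeneous exponential jump model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Petrov showed that the height function of the inhomogeneous exponential jump model has Tracy--Widom, Baik--Ben Arous--P\'ech\'e, or finite GUE fluctuations, depending on the phase. We give a short self-contained proof of their theorem, for all $q\in(0,1)$, arbitrary speed functions and arbitrary roadblocks. A moment formula on a single contour is verified directly from the generator, and one resolvent identity turns it into a Fredholm determinant suitable for asymptotics. The global steepest descent estimates reduce to an elementary inequality for the function $v^2/(1-v)$, and the three phases are treated together. No vertex models, nested contours, Mellin--Barnes integrals or numerical checks are used.
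\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Johansson's theorem on TASEP \cite{Joh00} and its extension to ASEP by Tracy and Widom \cite{TW09} identify the fluctuations of the current with the GUE Tracy--Widom law. Both concern homogeneous space. Borodin and Petrov \cite{BP18b} found a particle system on the half line, the inhomogeneous exponential jump model, which stays solvable when the jump rate depends on the location in an essentially arbitrary way. Their main theorem gives the limiting one-point law of its height function in each of three phases.

We know of no other proof of the full theorem. Knizel, Petrov and Saenz \cite{KPS19} treated the degeneration $q=0$ by means of Schur measures. Imamura, Mucciconi and Sasamoto \cite{IMS20} obtained Baik--Rains fluctuations for the stationary model with small $q$.

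The proof in \cite{BP18b} starts from moment formulas for the higher spin six vertex model \cite{BP18a}, which rest on the Yang--Baxter equation. These are carried through two limit transitions, the nested contours are merged, and the result is rewritten with a Mellin--Barnes integral whose contour depends on the outer variable. The asymptotic analysis then requires the signs of several large polynomials, one of which is settled by locating its critical points numerically. Each phase has its own local analysis.

\subsection{Method}

The proof given here has three steps.
\begin{enumerate}
\item[\bf1.] Certain products of shifted values of $q^{\hh}$, where $\hh$ is the height function, satisfy closed linear equations in the continuous model itself. A telescoping sum shows that an integral with all variables on one contour solves these equations.
\item[\bf2.] The generating function of these integrals is a Fredholm determinant with kernel $f(w)/(w'-qw)$. We move its contour across the origin by a resolvent identity, and compute the resolvent from a Taylor series.
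\item[\bf3.] The exponent in the resulting kernel is, up to an explicit term, a positive mixture of rescaled copies of $P(v)=v^2/(1-v)$. The inequality $\Re\,vP'(v)<0$ in a sector replaces the polynomial computations. One dominated convergence argument then covers all phases.
\end{enumerate}

No statement of \cite{BP18b} or \cite{BP18a} is used. The outside inputs are classical: the $q$-binomial theorem, the Cauchy determinant, one symmetrization identity, Fredholm's theory of bounded kernels, and the Hermite kernel of the GUE.

\subsection{Relation to earlier work}

Several ideas are borrowed. Solving duality equations by contour integrals, and summing single-contour integrals into a ``Cauchy type'' determinant, follow Borodin, Corwin and Sasamoto \cite{BCS14}; see also \cite{BC14}. Shifted products like ours occur for lattice models in \cite{BP18a}, and related dualities and local relations are in \cite{CP16,BK22}.

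Step 2 adapts the treatment of ASEP by Tracy and Widom \cite[Sections II, III, V]{TW09}. The trace computation, the Taylor expansion of the resolvent and the bilateral series are all found there. Such series were used for $q$-TASEP in \cite{IS19}.

In Step 3 the exponent, the rays at angle $\pi/4$, the circle and the comparison path in Proposition~\ref{prop:descent} are those of \cite{BP18b}, where the last idea is attributed to Barraquand \cite{Bar15}. Our contribution is the direct derivation in continuous space, the short proofs of monotonicity along these contours, and the uniform treatment of the phases.

\subsection{Outline}

Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:exact} contains Steps 1 and 2, and Section~\ref{sec:asymptotics} contains Step 3.

\section{Model and main results}\label{sec:model}

\subsection{Definition of the model}

The data are:
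\begin{itemize}
\item parameters $q\in(0,1)$ and $\lambda>0$;
\item a piecewise continuous \emph{speed function} $\xi$ on $[0,\infty)$, with one-sided limits, bounded away from $0$ and $\infty$;
\item a set $\BB\subset(0,\infty)$ of \emph{roadblocks}, finite in every bounded interval, and a function $p\colon\BB\to(0,1)$.
\end{itemize}
A configuration consists of an infinite stack at $0$ and finitely many particles in $(0,\infty)$, several of which may share a location. Initially $(0,\infty)$ is empty. Let $\eta(y)$ be the number of particles at $y$, and let the \emph{height function} $\hh(y)=\hh_t(y)$ be the number of particles in $[y,\infty)$ at time $t$. We use the convention $q^\infty=0$.

A particle leaves $y$ at rate $\xi(y)(1-q^{\eta(y)})$ and jumps instantly to the right. For $z>y$, it lands in $[z,\infty)$ with probability
\begin{equation}\label{eq:jump}
e^{-\lambda(z-y)}\,q^{\hh(y+)-\hh(z)}\prod_{b\in\BB\cap(y,z)}p(b).
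\end{equation}
Throughout the paper $x>0$ is fixed. We put $\BB_x=\{0\}\cup(\BB\cap(0,x))$ and $p(0)=0$.

\subsection{Limit shape}

Define
\[
W^\circ=\operatorname*{ess\,inf}_{0<y<x}\xi(y),\qquad
W=\min\Bigl(W^\circ,\ \min_{b\in\BB_x}\xi(b)\Bigr),
\]
and, for $w\notin[W^\circ,\infty)$,
\begin{equation}\label{eq:Phi}
\Phi_0(w)=\sum_{j\ge0}\int_0^x\frac{q^jw\,dy}{\xi(y)-q^jw},\qquad
\Phi_{n+1}(w)=w\,\Phi_n'(w).
\end{equation}
For $|w|<W^\circ$ we have $\Phi_n(w)=\sum_{k\ge1}\frac{k^nw^k}{1-q^k}\int_0^x\xi(y)^{-k}dy$. Hence $\Phi_2(w)/w$ has positive derivative on $(0,W^\circ)$, and tends to $\tau_e=\int_0^x\frac{dy}{(1-q)\xi(y)}$ as $w\to0$.

Fix $\tau>\tau_e$; this says that $x$ lies to the left of the edge of the limit shape at time $\tau$. Let $\omega^\circ$ be the root of $\Phi_2(w)=\tau w$ in $(0,W^\circ)$, and put $\omega^\circ=W^\circ$ if there is none. Set
\[
\omega=\min(\omega^\circ,W),\qquad H=\tau\omega-\Phi_1(\omega),\qquad
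m=\#\{b\in\BB_x:\xi(b)=\omega\}.
\]
The number $H$ is the value of the limit shape at $(\tau,x)$.

\begin{definition}[Phases]
The point $(\tau,x)$ is in the \emph{Tracy--Widom phase} if $\omega^\circ<W$. It is a \emph{transition point} if $\omega^\circ=W<W^\circ$. It is in the \emph{Gaussian phase} if $\omega^\circ>W$.
\end{definition}

In all three cases $\omega<W^\circ$. We have $m=0$ in the first case and $m\ge1$ in the other two.

\begin{remark}
The phases in \cite{BP18b} are defined through the root $\omega^\circ\in(0,W^\circ)$, and whenever this root exists they coincide with ours. It is stated there that the root always exists. This can fail: if $\xi(y)=1+y^{1/4}$ on $[0,x]$, then $\Phi_2$ is bounded on $(0,W^\circ)$. Our definition thus includes every case in which the original statement is meaningful.
\end{remark}

\subsection{Asymptotic fluctuations}

For $m\ge0$ and $S(w)=w^3/3$ consider the kernel
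\begin{equation}\label{eq:limitkernel}
\mathsf K(v,v')=\int\frac{dw}{2\pi\ii}\int\frac{dz}{2\pi\ii}\,
\frac{e^{S(w)-S(z)+vz-v'w}}{w-z}\Bigl(\frac zw\Bigr)^m .
\end{equation}
Here $w$ runs from $e^{-\pi\ii/3}\infty$ to $e^{\pi\ii/3}\infty$ to the left of $0$, and $z$ runs from $e^{-2\pi\ii/3}\infty$ to $e^{2\pi\ii/3}\infty$ to the left of the $w$ contour. The function $\det(1-\mathsf K)_{L^2(r,\infty)}$ is the GUE Tracy--Widom distribution function $F_2(r)$ if $m=0$ \cite{TW94}. If $m\ge1$, it is the Baik--Ben Arous--P\'ech\'e distribution function $F_{\mathrm{BBP},m,\mathbf 0}(r)$ \cite{BBP05}. Changing the signs of $w$ and $z$ gives the form used in \cite{BP18b}.

Let $G_m$ be the distribution function of the largest eigenvalue of an $m\times m$ Hermitian matrix $X$ with density proportional to $e^{-\operatorname{tr}X^2/2}$. Finally, define the scale $\eps=\eps(\lambda)$ by
\begin{equation}\label{eq:eps}
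\eps^{-1}=
\begin{cases}
\bigl(\tfrac\lambda2(\Phi_3(\omega)-\Phi_2(\omega))\bigr)^{1/3},&\omega^\circ\le W,\\[2pt]
\bigl(\lambda(\tau\omega-\Phi_2(\omega))\bigr)^{1/2},&\omega^\circ>W.
\end{cases}
\end{equation}

\begin{theorem}[{Borodin--Petrov \cite[Section 2.4]{BP18b}}]\label{thm:main}
For every $r\in\mathbb R$,
\[
\lim_{\lambda\to\infty}\PP\Bigl(\eps\bigl(\hh_{\tau\lambda}(x)-\lambda H\bigr)\ge-r\Bigr)=
\begin{cases}
F_2(r)&\text{in the Tracy--Widom phase},\\
F_{\mathrm{BBP},m,\mathbf 0}(r)&\text{at a transition point},\\
G_m(r)&\text{in the Gaussian phase}.
\end{cases}
\]
\end{theorem}

\subsection{Pre-limit Fredholm determinant}\label{sub:prelimit}

For a kernel $K$ on an oriented contour $\Gamma$ we write
\[
\det(1+K)_\Gamma=\sum_{\ell\ge0}\frac1{\ell!}\int_{\Gamma^\ell}\det[K(w_i,w_j)]_{i,j=1}^\ell\prod_{i=1}^\ell\frac{dw_i}{2\pi\ii}.
\]
Our kernels are continuous and satisfy $|K(w,w')|\le Ce^{-c|w|}$ on finite unions of segments and rays. By Hadamard's inequality the series converges, and dominated convergence applies to it. Conjugation by $e^{c|w|}$ turns $K$ into a bounded kernel on a finite measure space, so Fredholm's theory \cite{Fre03} applies. Namely, the determinant is multiplicative, and $\log\det(1+\zeta K)=-\sum_{n\ge1}(-\zeta)^n\operatorname{tr}(K^n)/n$ for small $\zeta$. Moreover, where $\det(1+\zeta K)\ne0$, the operator $(1+\zeta K)^{-1}\zeta K$ has a kernel of the same class, holomorphic in $\zeta$.

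For an angle $\varphi\in(0,\pi/2)$ and $a\in\mathbb R$, let $\gamma_a=\{a+\varrho e^{\pm\ii\varphi}:\varrho\ge0\}$, oriented downwards. Note that $q\gamma_a=\gamma_{qa}$ and $\operatorname{dist}(\gamma_a,\gamma_b)=|a-b|\sin\varphi$. With $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$, put
\begin{equation}\label{eq:g}
g(w)=e^{-tw+\lambda\Phi_0(w)}Z(w),\qquad
Z(w)=\prod_{b\in\BB_x}\frac{(p(b)w/\xi(b);q)_\infty}{(w/\xi(b);q)_\infty}.
\end{equation}
The function $g$ is holomorphic and has no zeros outside $[W,\infty)$. We also need
\[
\vartheta(y)=\sum_{j\in\mathbb Z}\frac{y^j}{1+q^{-j}},\qquad 1<|y|<q^{-1}.
\]
The $j$-th coefficient is at most $\min(1,q^j)$ and equals $\mathbf 1_{j<0}+O(q^{|j|})$. Therefore
\begin{equation}\label{eq:theta}
|\vartheta(y)|\le\frac1{|y|-1}+\frac1{1-q|y|},\qquad
\vartheta(y)=\frac1{y-1}+O(1)\quad\text{as }y\to1.
\end{equation}

\begin{theorem}\label{thm:fredholm}
Let $t>0$, $M\in\mathbb Z$, $0<a<W$, and $F(w)=w^Mg(w)$. Then
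\begin{equation}\label{eq:fredholm}
\EE\,\frac1{(-q^{\hh_t(x)-M};q)_\infty}=\det(1+R)_{\gamma_a}
\end{equation}
for a kernel $R$ with the following representation. For any $\rho\in(0,a)$ and any integer $N\ge0$ with $q^{N+1}|w|<\rho<q^N|w|$,
\begin{equation}\label{eq:R}
R(w,w')=\sum_{n=1}^N\frac{F(w)}{F(q^nw)}\frac{(-1)^n}{q^nw-w'}
+(-1)^N\oint_{|z|=\rho}\frac{F(w)}{F(z)}\,\frac{\vartheta(q^Nw/z)}{w'-z}\,\frac{dz}{2\pi\ii z}.
\end{equation}
\end{theorem}

This is another form of the pre-limit formula of \cite{BP18b}. We prove it in the next section.

\section{From the generator to a Fredholm determinant}\label{sec:exact}

\subsection{Moments}

For $0\le y\le z\le x$ define
\begin{align*}
\Pi(y,z)&=e^{-\lambda(z-y)}\prod_{b\in\BB_x\cap[y,z)}p(b),\\
\psi_w(y)&=\exp\Bigl(\lambda\int_0^y\frac{w\,dy'}{\xi(y')-w}\Bigr)\prod_{b\in\BB_x\cap[0,y)}\frac{\xi(b)-p(b)w}{\xi(b)-w}.
\end{align*}
Both functions are left continuous in $y$. For a left continuous function $Y$ of bounded variation, $dY$ is the measure giving mass $Y(b)-Y(a)$ to $[a,b)$. On $[0,z)$ we have
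\begin{equation}\label{eq:eigen}
\xi(y)\,\Pi(y+,z)\,d\psi_w(y)=w\,d_y\bigl[\Pi(y,z)\psi_w(y)\bigr].
\end{equation}
Indeed, away from $\BB_x$ both sides have density $\lambda w\xi\,\Pi\,\psi_w/(\xi-w)$. At $b\in\BB_x$ both have an atom of mass $(1-p(b))\,w\,\xi(b)\,\Pi(b+,z)\,\psi_w(b)/(\xi(b)-w)$.

\begin{proposition}\label{prop:moments}
Let $\mathcal C$ be the positively oriented boundary of an open convex polygon containing $[0,\sup\xi]$. For $t\ge0$ and $0\le x_1\le\dots\le x_\ell\le x$,
\begin{equation}\label{eq:moments}
\EE\prod_{i=1}^\ell\bigl(q^{\ell-i}-q^{\hh_t(x_i)}\bigr)
=q^{\binom\ell2}\oint_{\mathcal C^\ell}\prod_{i<j}\frac{w_j-w_i}{w_j-qw_i}
\prod_{i=1}^\ell e^{(q-1)tw_i}\psi_{w_i}(x_i)\frac{dw_i}{2\pi\ii w_i}.
\end{equation}
\end{proposition}

\begin{proof}
Write $U(y)=q^{\hh(y)}$ and $\vec x=(x_1,\dots,x_\ell)$, and put $x_0=0$. Denote the product on the left by $O(\vec x)$ and the right side by $V(\vec x)$. We use induction on $\ell$, the case $\ell=0$ being trivial. Note that $q\mathcal C$ lies strictly inside $\mathcal C$.

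\smallskip
\textbf{Step 1. Boundary and initial values.}
If $x_1=0$, then $U(x_1)=0$ and $\psi_{w_1}(x_1)=1$, and the only pole in $w_1$ inside $\mathcal C$ is at $0$. Each side of \eqref{eq:moments} is then $q^{\ell-1}$ times the same side for $(x_2,\dots,x_\ell)$, so the two agree. Assume from now on that $x_1>0$.

At $t=0$ we have $O=0$, because $U(x_\ell)=1$. Also $V=0$, because the integrand is holomorphic in $w_\ell$ outside $\mathcal C$ and is $O(w_\ell^{-2})$ at infinity.

\smallskip
\textbf{Step 2. The equation for $O$.}
For $j\le k$ and $y\in[x_{j-1},x_j]$ let
\[
\vec x^{\,j,k}(y)=(x_1,\dots,x_{j-1},y,x_j,\dots,x_{k-1},x_{k+1},\dots,x_\ell),
\]
which is again an ordered tuple. Define
\[
\mathcal A_kY(\vec x)=\sum_{j=1}^kq^{k-j}\int_{[x_{j-1},x_j)}\xi(y)\,\Pi(y+,x_k)\,d_yY\bigl(\vec x^{\,j,k}(y)\bigr),
\qquad \mathcal A=(q-1)\sum_{k=1}^\ell\mathcal A_k .
\]
We claim that the generator of the process maps $O(\vec x)$ to $\mathcal AO(\vec x)$.

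The measure $dU$ is atomic, with mass $q^{\hh(y+)}(1-q^{\eta(y)})$ at $y$. By \eqref{eq:jump}, jumps from $y<z$ into $[z,\infty)$ occur at rate
\begin{equation}\label{eq:rate}
\xi(y)\,\Pi(y+,z)\,dU(\{y\})/U(z).
\end{equation}
A jump from $y$ to $y'$ multiplies $U$ by $q$ on $(y,y']$. Write the resulting change of $O$ as a telescoping sum, updating the factors in the order $1,\dots,\ell$. The $k$-th term vanishes unless $y<x_k\le y'$. In that case choose $j\le k$ with $y\in[x_{j-1},x_j)$. The term equals
\[
(1-q)U(x_k)\,q^{k-j}\prod_{i<j}\bigl(q^{\ell-i}-U(x_i)\bigr)\prod_{j\le i<k}\bigl(q^{\ell-i-1}-U(x_i)\bigr)\prod_{i>k}\bigl(q^{\ell-i}-U(x_i)\bigr).
\]
The three products are exactly the factors of $O(\vec x^{\,j,k}(y))$ other than $q^{\ell-j}-U(y)$. Multiplying by \eqref{eq:rate} with $z=x_k$ and summing over $y$ gives $(q-1)\mathcal A_kO$, as claimed.

\smallskip
\textbf{Step 3. The equation for $V$.}
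Let $V_j$ be the integral $V$ with an extra factor $w_j$. Then
\begin{equation}\label{eq:exchange}
V_j=qV_{j-1}\quad\text{whenever the arguments in positions $j-1$ and $j$ are equal}.
\end{equation}
Indeed, the factor $w_j-qw_{j-1}$ cancels a denominator and leaves an integrand antisymmetric in $w_{j-1},w_j$.

Fix $k$, and put $a_0=0$ and $a_j=q^{k-j}\,\Pi(x_j,x_k)\,V_j(\vec x^{\,j,k}(x_j))$ for $1\le j\le k$. By \eqref{eq:eigen}, the $j$-th term of $\mathcal A_kV$ is
\[
a_j-q^{k-j}\,\Pi(x_{j-1},x_k)\,V_j\bigl(\vec x^{\,j,k}(x_{j-1})\bigr)=a_j-a_{j-1}.
\]
For $j\ge2$ the equality follows from \eqref{eq:exchange} and $\vec x^{\,j,k}(x_{j-1})=\vec x^{\,j-1,k}(x_{j-1})$. For $j=1$ it follows from $\Pi(0,x_k)=0$. Hence $\mathcal A_kV=a_k=V_k$, and $\mathcal AV=(q-1)\sum_kV_k=\partial_tV$.

\smallskip
\textbf{Step 4. Uniqueness.}
Suppose first that $\xi$ is a step function on $[0,x]$, with arbitrary values at the break points. Integration by parts writes $\mathcal AY(\vec x)$ as a combination of boundedly many values, one-sided limits and ordinary integrals of $Y$, with bounded coefficients. So $\mathcal A$ is bounded in the supremum norm and commutes with expectation.

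The observable $O$ is bounded, and the total jump rate is at most $\sup\xi$ times the number of stacks, which up to time $t$ is at most one plus a Poisson variable. Thus Dynkin's formula applies. By Steps 1--3, the bounded function $Y_t=\EE O-V$ vanishes for $x_1=0$ and satisfies $Y_t=\int_0^t\mathcal AY_s\,ds$ for $x_1>0$. Gronwall's inequality gives $Y_t=0$.

A general $\xi$ has one-sided limits, so on $[0,x]$ it is a uniform limit of step functions. Two processes whose speeds differ by at most $\delta$ can be run together until a clock rings in only one of them. By the same bound on the number of stacks, this happens before time $t$ with probability $O(\delta)$. Both sides of \eqref{eq:moments} therefore pass to the limit.
\end{proof}

\subsection{A determinant of Cauchy type}

Let $t>0$, and set
\[
f(w)=e^{(q-1)tw}\psi_w(x)=\frac{g(w)}{g(qw)},\qquad
A(w,w')=\frac{f(w)}{w'-qw},\qquad
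Q(\zeta)=\EE\,\frac1{(-\zeta q^{\hh_t(x)};q)_\infty}.
\]
The function $Q$ is holomorphic in $\mathcal D=\mathbb C\setminus(-\infty,-1]$.

\begin{proposition}\label{prop:cauchy}
For $\zeta\in\mathcal D$ we have $(-\zeta;q)_\infty\,Q(\zeta)=\det(1+\zeta A)_{\gamma_{-1}}$.
\end{proposition}

\begin{proof}
Put $\Delta=\prod_{i\ne j}\frac{w_i-w_j}{w_i-qw_j}$. The symmetrization identity \cite[Ch.~III, (1.4)]{Mac95} and the Cauchy determinant read
\[
\sum_{\sigma\in S_\ell}\prod_{i<j}\frac{w_{\sigma(j)}-w_{\sigma(i)}}{w_{\sigma(j)}-qw_{\sigma(i)}}=\frac{(q;q)_\ell}{(1-q)^\ell}\,\Delta,
\qquad
\det\Bigl[\frac1{w_j-qw_i}\Bigr]_{i,j=1}^\ell=\frac{q^{\binom\ell2}\Delta}{(1-q)^\ell\,w_1\cdots w_\ell}.
\]
Take all $x_i=x$ in \eqref{eq:moments} and symmetrize the integrand. With $h=\hh_t(x)$ we get
\[
\frac1{(q;q)_\ell}\,\EE\prod_{i=0}^{\ell-1}(q^i-q^h)=\frac1{\ell!}\oint_{\mathcal C^\ell}\det[A(w_i,w_j)]\prod_{i=1}^\ell\frac{dw_i}{2\pi\ii}.
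\]
Multiply by $\zeta^\ell$, where $|\zeta|<1$, and sum over $\ell$. The $q$-binomial theorem $\sum_\ell\frac{(\beta;q)_\ell}{(q;q)_\ell}z^\ell=\frac{(\beta z;q)_\infty}{(z;q)_\infty}$, with $\beta=q^{-h}$ and $z=-\zeta q^h$, gives $(-\zeta;q)_\infty Q(\zeta)=\det(1+\zeta A)_{\mathcal C}$.

Now let $\mathcal C$ be the triangle bounded by $\gamma_{-1}$ and the line $\Re w=L$. On it, uniformly in large $L$, we have $|w'-qw|\ge(1-q)\sin\varphi$ and $|f(w)|\le Ce^{-c|w|}$, since $\psi_w(x)$ is bounded there. So the vertical side drops out as $L\to\infty$. The identity extends to $\mathcal D$ by analyticity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fredholm}}

Let $\Omega\ni0$ be the region between $\gamma_{-1}$ and $\gamma_a$. Its positively oriented boundary $\Gamma$ consists of $\gamma_{-1}$ and the reversal of $\gamma_a$. The function $f$ is holomorphic and exponentially decaying on $\overline\Omega$, and $q\overline\Omega$ lies in $\Omega$ at positive distance from $\Gamma$. Cauchy's formula and induction give the powers of $A$ as an operator on $\Gamma$:
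\[
A^n(w,w')=\frac{g(w)}{g(q^nw)}\,\frac1{w'-q^nw},\qquad
\operatorname{tr}A^n=\frac1{1-q^n}.
\]
The trace is the residue at $w=0$. Consequently, for small $\zeta$ and hence for all $\zeta$,
\[
\det(1+\zeta A)_\Gamma=\exp\Bigl(-\sum_{n\ge1}\frac{(-\zeta)^n}{n(1-q^n)}\Bigr)=(-\zeta;q)_\infty ,
\]
where the middle expression is meant for $|\zeta|<1$. In particular $R_\zeta=(1+\zeta A)^{-1}\zeta A$ exists for $\zeta\in\mathcal D$.

Let $\mathbf 1_a$ be multiplication by the indicator of $\gamma_a$. Take determinants on $\Gamma$ in the identity
\[
1+\zeta A(1-\mathbf 1_a)=(1+\zeta A)(1-R_\zeta\mathbf 1_a).
\]
The left side gives $\det(1+\zeta A)_{\gamma_{-1}}$. The last factor gives $\det(1+R_\zeta)_{\gamma_a}$, the sign being absorbed by the orientation. By Proposition~\ref{prop:cauchy},
\[
Q(\zeta)=\det(1+R_\zeta)_{\gamma_a},\qquad\zeta\in\mathcal D .
\]

It remains to compute $R=R_{q^{-M}}$ at fixed $w,w'\in\gamma_a$. The function $\Psi(z)=1/(g(z)(z-w'))$ is holomorphic for $|z|<a$; let $\Psi_k$ be its Taylor coefficients. For small $\zeta$ the Neumann series gives $R_\zeta(w,w')=g(w)\sum_{n\ge1}(-\zeta)^n\Psi(q^nw)$. In the terms with $n>N$ we expand $\Psi$ and sum over $n$ first:
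\[
R_\zeta(w,w')=g(w)\sum_{n=1}^N(-\zeta)^n\Psi(q^nw)+g(w)\sum_{k\ge0}\Psi_kw^k\,\frac{(-\zeta q^k)^{N+1}}{1+\zeta q^k}.
\]
Since $q^{N+1}|w|<a$, the right side is holomorphic in $\mathcal D$, and the formula holds throughout $\mathcal D$.

Put $\zeta=q^{-M}$. The first sum becomes the sum in \eqref{eq:R}. In the second, write $\Psi_k=\oint_{|z|=\rho}\Psi(z)z^{-k}\frac{dz}{2\pi\ii z}$. This integral vanishes for $k<0$, so we may sum over all $k\in\mathbb Z$, and
\[
\sum_{k\in\mathbb Z}\Bigl(\frac wz\Bigr)^k\frac{(-q^{k-M})^{N+1}}{1+q^{k-M}}=(-1)^{N+1}\Bigl(\frac wz\Bigr)^M\vartheta(q^Nw/z).
\]
This produces the integral in \eqref{eq:R}. \qed

\section{Asymptotic analysis}\label{sec:asymptotics}

\subsection{Setup}

Replacing $\xi$ by $\xi/\omega$ and $\tau$ by $\tau\omega$ is a change of time which preserves $H$, $m$ and $\eps$. We may thus assume that
\[
\omega=1,\qquad W\ge1,\qquad W^\circ>1 .
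\]
Put $\kappa=\tau-\Phi_2(1)$. It is positive in the Gaussian phase and zero otherwise. Note that $H=\kappa+\Phi_2(1)-\Phi_1(1)>0$. Define
\[
G(w)=-\tau(w-1)+H\log w+\Phi_0(w)-\Phi_0(1).
\]
Then $wG'(w)=-\tau(w-1)+\Phi_1(w)-\Phi_1(1)$, so that
\begin{equation}\label{eq:taylor}
G(1)=G'(1)=0,\qquad G''(1)=-\kappa,\qquad G'''(1)=2\kappa+\Phi_3(1)-\Phi_2(1)>0 .
\end{equation}
The phase enters only through $m$ and the pair
\[
(\alpha,S(w))=(3,\ w^3/3)\ \text{ if }\kappa=0,\qquad
(\alpha,S(w))=(2,\ -w^2/2)\ \text{ if }\kappa>0 .
\]
By \eqref{eq:eps}, $\lambda\eps^\alpha$ is a positive constant and $\lambda G(1+\eps w)\to S(w)$.

Fix $r\in\mathbb R$. We apply Theorem~\ref{thm:fredholm} with
\[
t=\tau\lambda,\qquad M=\lceil\lambda H-r/\eps\rceil,\qquad a=1-\eps ;
\]
the angle $\varphi$ is chosen in Lemma~\ref{lem:far}. By \eqref{eq:g}, $Z(w)=Z_0(w)(w-1)^{-m}$ with $Z_0$ holomorphic and nonzero near the closed unit disc. Since $R$ involves only ratios of values of $F$, we may multiply $F$ by a constant and take
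\begin{equation}\label{eq:F}
F(w)=e^{\lambda G(w)}\,w^{M-\lambda H}\,\frac{Z_0(w)}{Z_0(1)}\Bigl(\frac{\eps}{w-1}\Bigr)^m .
\end{equation}
Locally uniformly in $w\ne0$,
\begin{equation}\label{eq:Flimit}
F(1+\eps w)\to F_\infty(w):=e^{S(w)-rw}w^{-m}.
\end{equation}
Below, $c$ and $C$ are positive constants independent of $\lambda$ and of the complex variables, and $\lambda$ is large.

\subsection{Steep descent and steep ascent contours}

Let $P(v)=v^2/(1-v)$ and $\Sigma=\{v\ne0:\ 0\le\Re v\le\Im v\}$.

\begin{lemma}\label{lem:P}
For $v\in\Sigma$ we have $\Re\bigl(vP'(v)\bigr)<0$ and $\Re P(v)<0$.
\end{lemma}

\begin{proof}
Write $v=a+\ii b$ and $n=|1-v|^2$. Since $vP'(v)=v/(1-v)^2-v$,
\[
n^2\,\Re\bigl(vP'(v)\bigr)=an(1-n)-2b^2 .
\]
This is negative if $n\ge1$. If $n<1$, then $0<1-n<2a$, and so $an(1-n)<2a^2\le2b^2$. The second claim follows by integrating along the segment from $0$ to $v$.
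\end{proof}

Let $\mu$ be the sum over $j\ge0$ of the images of Lebesgue measure on $(0,x)$ under $y\mapsto q^{-j}\xi(y)$. It is supported on $[W^\circ,\infty)$, and $\int s^{-1}\mu(ds)<\infty$. By \eqref{eq:Phi},
\[
\Phi_0(w)=\int\frac{w\,\mu(ds)}{s-w},\qquad
\Phi_1(w)=\int\frac{sw\,\mu(ds)}{(s-w)^2},\qquad
\Phi_2(w)=\int\frac{sw(s+w)\,\mu(ds)}{(s-w)^3}.
\]
Put $u=w-1$ and $v=u/(s-1)$. Then $\frac w{s-w}=-1+\frac s{s-1}(1+v+P(v))$, whence
\[
G(w)=H(\log w-u)+\int\frac s{s-1}\,P(v)\,\mu(ds).
\]
We record the derivatives of $G$ in three directions:
\begin{align}
uG'(w)&=-H\,\frac{u^2}w+\int\frac s{s-1}\,vP'(v)\,\mu(ds),\label{eq:d1}\\
wG'(w)&=-\kappa u+\int\frac s{(s-1)^2}\bigl(P(v)+s\,vP'(v)\bigr)\mu(ds),\label{eq:d2}\\
\frac{\partial\Re G(w)}{\partial\arg w}&=\Im w\,\Bigl(\tau-\int\frac{s(s^2-|w|^2)}{|s-w|^4}\,\mu(ds)\Bigr).\label{eq:d3}
\end{align}
The first is immediate. For the second, use $wP'(v)=2v+P(v)+s\,vP'(v)$, which follows by differentiating $(1-v)P=v^2$, together with $\int2s(s-1)^{-3}\mu(ds)=\Phi_2(1)-\Phi_1(1)=H-\kappa$. The third is $-\Im(wG'(w))=\tau\Im w-\Im\Phi_1(w)$.

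Let $0<\rho\le1$. If $\Re w\le\rho\le|w|$, then $|s-w|\ge s-\rho$ and $s^2-|w|^2\le s^2-\rho^2$. So \eqref{eq:d3} gives
\begin{equation}\label{eq:angular}
\frac{\partial\Re G(w)}{\partial\arg w}\ge\Bigl(\tau-\frac{\Phi_2(\rho)}\rho\Bigr)\Im w\ge0
\qquad\text{if }\Re w\le\rho\le|w|,\ \Im w\ge0 .
\end{equation}

\begin{proposition}\label{prop:descent}
Let $w=1+\varrho e^{\pm\pi\ii/4}$ with $\varrho>0$. Then $\Re G(w)<0$. Moreover, $\Re G(w)<\Re G(z)$ for every $z\ne w$ on the segment $[0,w]$ with $|z|\ge1$.
\end{proposition}

\begin{proof}
By symmetry take $\Im w>0$. The function $\Re G$ decreases under three motions:
\begin{enumerate}
\item[(i)] strictly, moving outwards along the ray $\arg u=\pi/4$. This follows from \eqref{eq:d1} and Lemma~\ref{lem:P}, as $\Re(u^2/w)=|u|^2\Im w/|w|^2>0$ on this ray;
\item[(ii)] strictly, moving radially away from $0$ within $1+\Sigma$, by \eqref{eq:d2} and Lemma~\ref{lem:P};
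\item[(iii)] weakly, rotating clockwise about $0$ within $\{\Re z\le1\le|z|,\ \Im z\ge0\}$, by \eqref{eq:angular} with $\rho=1$.
\end{enumerate}
The first claim follows from (i). If $\Re z\ge1$, the second follows from (ii). If $\Re z<1$, rotate $z$ clockwise to the line $\Re z=1$, and then move radially outwards to the ray in (i). The point reached has smaller argument than $w$, so it precedes $w$ on the ray, and (i) completes the path.
\end{proof}

In the Gaussian phase we need an angle slightly below $\pi/4$, and we use such an angle in all phases. By \eqref{eq:taylor} there is $\delta\in(0,1/4)$ with $q(1+\delta)<1$ such that $G$ and $Z_0$ are holomorphic on $|w-1|\le2\delta$ and, for $|u|\le2\delta$,
\begin{equation}\label{eq:local}
|G'(1+u)|\le C|u|^{\alpha-1},\qquad
\Re G(1+u)\le-\frac\kappa2\Re u^2-c|u|^3\quad\text{if }\ \frac\pi5\le|\arg u|\le\frac\pi4 .
\end{equation}

\begin{lemma}\label{lem:far}
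There is $\varphi\in[\pi/5,\pi/4)$ such that for all small $\eps$ and all $w\in\gamma_{1-\eps}$ with $|w-1|\ge\delta$,
\[
\Re G(w)\le-c|w|,\qquad
\Re\bigl(G(w)-G(q^nw)\bigr)\le-c|w|\quad\text{if }n\ge1,\ q^n|w|\ge1-3\eps .
\]
\end{lemma}

\begin{proof}
In the region $|\arg(w-1)|\ge\pi/5$ we have $|s-w|\ge c(s+|w|)$ for all $s\ge W^\circ$. By dominated convergence, $\Phi_0(w)=o(|w|)$ there, and so $\Re G(w)=-\tau\Re w+o(|w|)$ as $w\to\infty$. The points $w$ and $q^nw$ lie in this region, $q^n|w|\ge1/2$, and $\Re(w-q^nw)\ge(1-q)|w|/\sqrt2$. Both inequalities therefore hold for $|w|\ge L$, with $L$ and $c$ independent of $\varphi\in[\pi/5,\pi/4]$ and of small $\eps\ge0$.

For $|w|\le L$ the pairs $(w,n)$ range over a compact set. At $(\varphi,\eps)=(\pi/4,0)$ the left sides are strictly negative on this set by Proposition~\ref{prop:descent}. By continuity they stay below a negative constant for all nearby $(\varphi,\eps)$.
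\end{proof}

We fix this $\varphi$ from now on.

\subsection{Convergence of the kernel}

\begin{lemma}\label{lem:F}
\leavevmode
\begin{enumerate}
\item[(a)] If $|w|\ge1/2$ and $w$ lies on or to the left of $\gamma_{1-\eps}$, then $\log|F(w)|=\lambda\Re G(w)+O(|w|/\eps)$.
\item[(b)] If $\tilde w\in\gamma_{-1}$ and $|\eps\tilde w|\le\delta$, then $|F(1+\eps\tilde w)|\le Ce^{-c|\tilde w|^2}$.
\item[(c)] If $\rho\in\{1-2\eps,1-3\eps\}$ and $|\theta|\le\pi$, then $|F(\rho e^{\ii\theta})|^{-1}\le Ce^{-c\theta^2/\eps^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:F} and $M-\lambda H=O(1/\eps)$.

(a) Only the factor $Z(w)$ needs comment. It is a product of terms $(1-\beta w)^{\pm1}$, where the numbers $\beta\in[0,1]$ have a finite sum independent of $\lambda$. As $\beta w$ also lies on or to the left of $\gamma_{1-\eps}$, we have $|1-\beta w|\ge\eps\sin\varphi$. The inequality $\bigl|\log|y|\bigr|\le|y-1|/\min(1,|y|)$ now gives $\bigl|\log|1-\beta w|\bigr|\le C\beta|w|/\eps$.

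(b) Write $\tilde w=-1+\varrho e^{\pm\ii\varphi}$. Since $\cos2\varphi>0$, \eqref{eq:local} gives $\lambda\Re G(1+\eps\varrho e^{\pm\ii\varphi})\le-c\varrho^\alpha$. Shifting the argument by $-\eps$ changes this by at most $C(1+\varrho)^{\alpha-1}$. The other factors in \eqref{eq:F} are at most $Ce^{C\varrho}$.

(c) We have $\tau-\Phi_2(\rho)/\rho\ge\kappa+c\eps\ge c\eps^{\alpha-2}$ and $\lambda G(\rho)=O(1)$. Integrating \eqref{eq:angular} along the circle yields
\[
\lambda\Re G(\rho e^{\ii\theta})\ge-C+c\lambda\eps^{\alpha-2}(1-\cos\theta)\ge-C+c\,\theta^2/\eps^2 .
\]
The other factors of $1/F$ are at most $C(1+|\theta|/\eps)^m$.
\end{proof}

\begin{proposition}\label{prop:kernel}
For $\tilde w,\tilde w'\in\gamma_{-1}$ we have $\eps|R(1+\eps\tilde w,1+\eps\tilde w')|\le Ce^{-|\tilde w|}$, and
\[
\eps R(1+\eps\tilde w,1+\eps\tilde w')\to R_\infty(\tilde w,\tilde w'):=
\int_{-2-\ii\infty}^{-2+\ii\infty}\frac{F_\infty(\tilde w)}{F_\infty(z)}\,\frac{1}{(\tilde w-z)(\tilde w'-z)}\,\frac{dz}{2\pi\ii}.
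\]
\end{proposition}

\begin{proof}
Put $w=1+\eps\tilde w$ and $w'=1+\eps\tilde w'$. Both have modulus at least $1-\eps$.

Suppose $|w-1|\le\delta$. In \eqref{eq:R} take $\rho=1-2\eps$ and $N=0$. Then $|w'-z|\ge\eps$, and $|\vartheta(w/z)|\le C/\eps$ by \eqref{eq:theta}. Parts (b) and (c) of Lemma~\ref{lem:F} give
\[
\eps|R(w,w')|\le Ce^{-c|\tilde w|^2}\int_{-\pi}^\pi e^{-c\theta^2/\eps^2}\frac{d\theta}\eps\le Ce^{-|\tilde w|}.
\]
For fixed $\tilde w,\tilde w'$ substitute $z=(1-2\eps)e^{\ii\eps y}$, so that $(z-1)/\eps\to-2+\ii y$. The same bounds dominate the integrand by $Ce^{-cy^2}$. The limit follows from \eqref{eq:theta} and \eqref{eq:Flimit}.

Suppose $|w-1|>\delta$. At most one of the numbers $q^n|w|$ lies in $[1-4\eps,1-\eps]$. So some $\rho\in\{1-2\eps,1-3\eps\}$ is at distance at least $\eps/2$ from all of them. Use this $\rho$ and the corresponding $N\le C|w|$. Again $|\vartheta|\le C/\eps$ and $|w'-z|\ge\eps$, while $|q^nw-w'|\ge c$ for $n\ge1$. By Lemma~\ref{lem:far} and parts (a) and (c) of Lemma~\ref{lem:F},
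\[
|R(w,w')|\le C(|w|+\eps^{-2})\exp\bigl(-c\lambda|w|+C|w|/\eps\bigr).
\]
Since $\lambda\eps\to\infty$ and $|\tilde w|\le3|w|/\eps$, this is at most $e^{-|\tilde w|}$ for large $\lambda$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:kernel} and dominated convergence give
\begin{equation}\label{eq:detlimit}
\det(1+R)_{\gamma_{1-\eps}}\to\det(1+R_\infty)_{\gamma_{-1}} .
\end{equation}
To identify the limit, use $\frac{e^{-r(w-z)}}{w-z}=\int_r^\infty e^{-v(w-z)}dv$ to write $R_\infty(w,w')=\int_r^\infty I(w,v)J(v,w')\,dv$, where
\[
I(w,v)=e^{S(w)-vw}w^{-m},\qquad
J(v,w')=\int_{-2-\ii\infty}^{-2+\ii\infty}\frac{e^{-S(z)+vz}z^m}{w'-z}\,\frac{dz}{2\pi\ii}.
\]
As $\pi/6<\varphi<\pi/4$, we have $|I|\le Ce^{v-c|w|^2}$ and $|J|\le Ce^{-2v}$ for $v\ge r$. By Fubini's theorem the Fredholm series of $IJ$ and $JI$ agree term by term. Therefore
\[
\det(1+R_\infty)_{\gamma_{-1}}=\det(1-\mathsf K)_{L^2(r,\infty)},
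\]
where $\mathsf K$ is given by \eqref{eq:limitkernel} with the present $S$ and $m$, with $z$ on the line $\Re z=-2$, and with $w$ on $\gamma_{-1}$ traversed upwards. The minus sign comes from this reversal of orientation.

If $S(w)=w^3/3$, the contours can be bent to those in \eqref{eq:limitkernel}. We obtain $F_2(r)$ in the Tracy--Widom phase and $F_{\mathrm{BBP},m,\mathbf 0}(r)$ at a transition point.

If $S(w)=-w^2/2$, close the $w$ contour to the right; the integral is minus the residue at $w=0$. Let $\mathrm{He}_n$ be the Hermite polynomials, defined by $e^{vy-y^2/2}=\sum_n\mathrm{He}_n(v)y^n/n!$. Then
\[
\mathsf K(v,v')=\sum_{n=0}^{m-1}\frac{\mathrm{He}_n(v')}{n!}\int(-z)^ne^{z^2/2+vz}\frac{dz}{2\pi\ii}
=\frac{e^{-v^2/2}}{\sqrt{2\pi}}\sum_{n=0}^{m-1}\frac{\mathrm{He}_n(v)\,\mathrm{He}_n(v')}{n!}.
\]
Up to conjugation this is the correlation kernel of the $m\times m$ GUE, so the determinant equals $G_m(r)$ \cite[Section 3.2]{AGZ10}.

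Finally, $k\mapsto1/(-q^k;q)_\infty$ increases from $0$ to $1$ on $\mathbb Z$. It is thus the distribution function of an integer-valued random variable $\chi$, which we take independent of the process. The left side of \eqref{eq:fredholm} equals
\[
\PP\bigl(\chi\le\hh_{\tau\lambda}(x)-M\bigr)=\PP\Bigl(\eps\bigl(\hh_{\tau\lambda}(x)-\chi-\lambda H\bigr)\ge-r\Bigr).
\]
By \eqref{eq:detlimit}, this converges for every $r$ to the distribution function in Theorem~\ref{thm:main}. That function is continuous, and $\eps\chi\to0$ in probability, so $\chi$ can be dropped. \qed

\end{document}
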